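\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{fact}[subsection]{Fact}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\HH}{\mathrm H}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Ho}{\mathrm{Ho}(\text{pro-ss})}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator*{\holim}{holim}

\title[Exotic automorphisms of \'etale homotopy types]{Exotic Automorphisms of the \'Etale Homotopy Types of Projective Varieties}
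\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth subvariety $X$ of a product of hyperbolic curves over a finitely generated field of characteristic zero, Schmidt and Stix constructed a retraction from the automorphism group of the \'etale homotopy type of $X$ onto that of $X$, and left open whether it is an isomorphism. We show that it need not be. Over every such field and in every dimension $\geq2$, there are projective examples for which the kernel is uncountable. The exotic automorphisms come from the top Galois cohomology of the higher homotopy groups of a mapping space.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a finitely generated extension of $\bQ$ and let $X/k$ be a smooth geometrically connected variety. Its \'etale homotopy type $X_\et$ is an object of the homotopy category $\Ho$ of pro-simplicial sets \cite{AM,Isa}, and we write $\Aut(X_\et)$ for the group of its automorphisms which are compatible with the map to $k_\et$. When $X$ is a hyperbolic curve, Grothendieck's anabelian conjecture, proved by Tamagawa and Mochizuki \cite{Tam,Moc}, implies that the natural map
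\begin{equation}\label{eq:aut}\tag{$\ast$}
\Aut_k(X)\to\Aut(X_\et)
\end{equation}
is bijective. Schmidt and Stix proposed to extend this statement to higher dimensions. They proved that if $X$ is a locally closed subvariety of a product of hyperbolic curves, then \eqref{eq:aut} has a functorial retraction $r$ \cite[Theorem~1.2]{SS}, and they expressed the hope that the kernel of $r$ is trivial \cite[\S1.4]{SS}. The purpose of this paper is to show that it can be very large.

Let us call an element of $\Aut(X_\et)$ \emph{invisible} if it induces an inner automorphism of $\pi_1^\et(X)$, and is represented by a map over $k_\et$ whose restriction to the geometric homotopy type $(X_{\bar k})_\et$ is homotopic to the identity.

\begin{theorem}\label{thm:main}
Let $V/k$ be a smooth projective geometrically connected threefold with a very ample line bundle $\cL$, and let $X\subset V$ be any smooth surface in the linear system $|\cL^{d}|$, where $d\geq5$. Then for every smooth geometrically connected variety $Z/k$, the group $\Aut((X\times Z)_\et)$ contains at least $2^{\aleph_0}$ invisible elements.
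\end{theorem}

Taking $V$ and $Z$ to be products of curves answers the question of Schmidt and Stix.

\begin{corollary}\label{cor:main}
For every finitely generated field $k$ of characteristic zero and every $N\geq2$, there is a smooth projective geometrically connected variety of dimension $N$, contained in a product of hyperbolic curves over $k$, for which the kernel of $r$ is uncountable. In particular, \eqref{eq:aut} is not surjective.
\end{corollary}

The earlier results on this question all point in the other direction. Schmidt and Stix showed that elements of $\ker(r)$ act on the fundamental group by class-preserving automorphisms \cite[Theorem~1.9]{SS}, and deduced that \eqref{eq:aut} is bijective for strongly hyperbolic Artin neighbourhoods \cite[Theorem~1.5]{SS}. Anabelian theorems for other iterated fibrations in hyperbolic curves are due to Hoshi \cite{Hos} and Carlson \cite{Car}. All these varieties are of type $K(\pi,1)$. As far as we know, the kernel of $r$ had not been shown to be trivial or non-trivial for any variety with a non-zero higher homotopy group.

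\begin{remark}
The range $N\geq2$ in Corollary~\ref{cor:main} is optimal, by the case of curves. Our automorphisms are already distinct in $\Ho$, so the absolute version of the map \eqref{eq:aut} considered in \cite[Theorem~1.8]{SS} fails to be surjective as well.
\end{remark}

\begin{remark}
The existence of $r$ implies that a variety in the class of Schmidt and Stix is determined within that class, up to isomorphism, by its homotopy type. This weak anabelian property is of course not affected by Corollary~\ref{cor:main}. We also do not decide whether an element of $\ker(r)$ can act on $\pi_1^\et(X)$ by a non-inner automorphism.
\end{remark}

\subsection{A local criterion}

Theorem~\ref{thm:main} uses very little about $X$. For $n\geq2$, let $\Phi_n$ denote the Milnor fibre of the $E_8$-singularity
\[
z_0^3+z_1^5+z_2^2+\dots+z_n^2 \,,
\]
which is a compact $2n$-manifold with boundary. Throughout the paper we put
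\[
c=c(k):=\trdeg(k/\bQ)+2 \,,
\]
which is the $\ell$-cohomological dimension of $k$ for every odd prime $\ell$.

\begin{theorem}\label{thm:local}
Let $X/k$ be a smooth geometrically connected variety of dimension $n\geq2$, where $n-1$ divides $c(k)$. Suppose that for some embedding $k\hookrightarrow\bC$, the manifold $X(\bC)$ contains a submanifold diffeomorphic to $\Phi_n$. Then for every smooth geometrically connected variety $Z/k$, the group $\Aut((X\times Z)_\et)$ contains at least $2^{\aleph_0}$ invisible elements.
\end{theorem}

The topological hypothesis holds for every smooth member of $|\cL^d|$, $d\geq5$, on a smooth projective variety of dimension $n+1$ (Lemma~\ref{lem:divisor}). The divisibility hypothesis is empty for surfaces and holds for threefolds over number fields. In general it holds after a purely transcendental extension of degree at most $n-2$.

The proof runs as follows. Write $M=X(\bC)$ and let $\hat M$ be its profinite completion, so that $G_k$ acts on the profinite mapping space $\Map(M,\hat M)$. The endomorphisms of $X_\et$ over $k_\et$ are the homotopy fixed points of this action. We show that
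\begin{equation}\label{eq:A}\tag{$\dagger$}
\pi_c\bigl(\Map(M,\hat M),\mathrm{id}\bigr) \text{ has a non-zero $\ell$-primary part for every prime $\ell$.}
\end{equation}
The required families of self-maps of $M$ are supported on $\Phi_n$, and are found by a dimension count in a free graded Lie algebra. We have no control over the Galois action on the group in \eqref{eq:A}, but none is needed. In degree $c$, Galois cohomology is right exact and all obstructions to realising a class by a homotopy fixed point vanish. It remains to see that many classes give distinct fixed points, which we do by reduction to number fields and Poitou--Tate duality.

On the topological side we rely on the description of homotopy automorphisms of highly connected manifolds by derivations, as in the work of Berglund and Madsen \cite{BM}. The use of Galois cohomology of higher homotopy groups to study homotopy fixed points follows Harpaz--Schlank \cite{HS} and P\'al \cite{Pal}, who applied it to rational points.

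\section{Computing in the mapping space}

In this section we prove \eqref{eq:A}. We fix integers $n,c\geq2$ such that $n-1$ divides $c$, and define $m\geq2$ by
\[
c=(m-1)(n-1) \,.
\]
The algebraic input is that a certain bracket map has a kernel. Such kernels are familiar from the theory of the Johnson homomorphism \cite{Mor}.

\begin{lemma}\label{lem:lie}
Let $L'$ be the free graded Lie algebra over $\bC$ on generators $x_1,x_2,x_3$ of degree $n-1$. There are $w_1,w_2,w_3\in L'$ of word length $m$, not all zero, such that
\[
[x_1,w_1]+[x_2,w_2]+[x_3,w_3]=0 \,.
\]
\begin{proof}
Let $L'_{a_1,a_2,a_3}$ be the span of the Lie monomials in which $x_i$ occurs $a_i$ times. By the Jacobi identity, the part of $L'$ which is linear in $x_3$ is spanned by the elements $[u_1,[u_2,\dots,[u_s,x_3]\dots]]$ with $u_i\in\{x_1,x_2\}$. These are linearly independent, since the only word ending in $x_3$ in the expansion of such an element in the tensor algebra is $u_1\cdots u_sx_3$. This part therefore has the Hilbert series
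\[
\sum_{a_1,a_2}\dim L'_{a_1,a_2,1}\,t_1^{a_1}t_2^{a_2}=\frac1{1-t_1-t_2} \,,
\]
whatever the parity of $n$. In particular $\dim L'_{a,1,1}=a+1$ and $\dim L'_{a,0,1}=1$, and by symmetry $\dim L'_{a,1,0}=1$. So the map
\[
L'_{m-2,1,1}\oplus L'_{m-1,0,1}\oplus L'_{m-1,1,0}\to L'_{m-1,1,1} \,,\qquad (w_i)\mapsto\sum_i[x_i,w_i]
\]
has source of dimension $m+1$ and target of dimension $m$.
\end{proof}
\end{lemma}

\subsection{Self-maps of the Milnor fibre}

We abbreviate $\Phi=\Phi_n$. By \cite[\S\S5--9]{Mil}, $\Phi$ is homotopy equivalent to a wedge $B$ of eight $n$-spheres, and $\partial\Phi$ is $(n-2)$-connected. The characteristic polynomial of the monodromy is the $15$th or the $30$th cyclotomic polynomial, according to the parity of $n$. Both take the value $1$ at $1$, so $\partial\Phi$ is an integral homology sphere and the intersection form of $\Phi$ is unimodular.

Let $\kappa\colon\partial\Phi\to S^{2n-1}$ be a map of degree $1$. It is a homology equivalence and $\Phi$ is simply connected, so by obstruction theory the inclusion of $\partial\Phi$ in $\Phi\simeq B$ is homotopic to $\omega\circ\kappa$ for some based map
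\[
\omega\colon S^{2n-1}\to B \,.
\]
Put $W=B\cup_\omega e^{2n}$. The map $\kappa$ induces a homology equivalence of simply connected spaces $\Phi/\partial\Phi\to W$, hence a homotopy equivalence, under which the quotient map $\Phi\to\Phi/\partial\Phi$ corresponds to the inclusion $u\colon B\to W$. In particular, $W$ is a simply connected Poincar\'e complex whose cup product on $\HH^n$ is non-degenerate.

For a simply connected space $Y$, the space of based maps $\Map_*(B,Y)$ is $(\Omega^nY)^8$. At any base point we therefore have an isomorphism
\begin{equation}\label{eq:based}
\pi_q\Map_*(B,Y)\cong\Hom(\pi_nB,\pi_{n+q}Y) \qquad (q\geq1) \,,
\end{equation}
natural in $Y$. Evaluation at the base point of $B$ gives the exact sequence of abelian groups
\begin{equation}\label{eq:eval}
\pi_{c+1}Y\xrightarrow{\partial}\pi_c\Map_*(B,Y)\to\pi_c\Map(B,Y)\to\pi_cY\to\pi_{c-1}\Map_*(B,Y) \,.
\end{equation}

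Let $L=\pi_*(\Omega B)\otimes\bC$. It is the free graded Lie algebra on the space $H=\pi_n(B)\otimes\bC$ placed in degree $n-1$, and $\omega$ defines an element of $L$ of word length $2$. We use three known results.

\begin{fact}\label{fact:rational}\leavevmode
\begin{enumerate}
\item (\cite{LS}, see also \cite[\S3]{BM}.) Use \eqref{eq:based} to identify $\pi_c(\Map_*(B,B),\mathrm{id})\otimes\bC$ with the space of derivations of $L$ of degree $c$. Then the map to $\pi_c(\Map_*(S^{2n-1},B),\omega)\otimes\bC$ given by composition with $\omega$ is $\theta\mapsto\pm\theta(\omega)$.
\item (\cite{Whi}.) For $Y=W$ with base point $u$, the map $\partial$ in \eqref{eq:eval} sends $z$ to the Whitehead product $\pm[z,u_*(-)]$.
\item (\cite[\S5]{HL}.) The top cell of a simply connected Poincar\'e complex is rationally inert, provided that the rational cohomology ring is not generated by one element. For $W$ this says that $u$ induces an isomorphism $L/(\omega)\cong\pi_*(\Omega W)\otimes\bC$.
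\end{enumerate}
\end{fact}

\begin{proposition}\label{prop:family}
There is a class in $\pi_c(\Map(\Phi,\Phi),\mathrm{id})$ which is represented by maps fixing $\partial\Phi$ pointwise, and whose image in $\pi_c(\Map(B,W),u)$ has infinite order.
\begin{proof}
As a tensor in $H\otimes H$, the element $\omega$ is given up to sign by the cup product on $\HH^n(W)$. It is thus non-degenerate, and symmetric or alternating according as $n$ is even or odd. Since we work over $\bC$, there is a basis $x_1,\dots,x_4,y_1,\dots,y_4$ of $H$ in which
\[
\omega=\sum_{i=1}^4[x_i,y_i] \,.
\]
Take $w_1,w_2,w_3$ as in Lemma~\ref{lem:lie}, put $w_4=0$, and let $\theta$ be the derivation of $L$ with $\theta(x_i)=0$ and $\theta(y_i)=w_i$. It has degree $(m-1)(n-1)=c$, and
\[
\theta(\omega)=\pm\sum_i[x_i,w_i]=0 \,.
\]

We claim that $\theta$ has non-zero image in $\pi_c(\Map(B,W),u)\otimes\bC$. If not, then by \eqref{eq:eval} and parts (2) and (3) of Fact~\ref{fact:rational}, there is some $z\in L/(\omega)$ with $w_i=\pm[z,y_i]$ in $L/(\omega)$ for all $i$. The homomorphism $L\to L'$ which fixes $x_1,x_2,x_3$ and kills the other five generators also kills $\omega$. Applying it gives $w_i=0$ in $L'$ for all $i$, a contradiction.

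By Fact~\ref{fact:rational}(1), $\theta$ is a $\bC$-linear combination of classes in the kernel of
\[
\omega^*\colon\pi_c(\Map_*(B,B),\mathrm{id})\to\pi_c(\Map_*(S^{2n-1},B),\omega) \,.
\]
One of these classes, say $\varphi$, must have image of infinite order in $\pi_c(\Map(B,W),u)$. Regard $\varphi$ as an element of $\pi_c(\Map(\Phi,\Phi),\mathrm{id})$. Its restriction to $\partial\Phi$ corresponds to $\kappa^*\omega^*\varphi=0$. The restriction map $\Map(\Phi,\Phi)\to\Map(\partial\Phi,\Phi)$ is a fibration, so $\varphi$ comes from its fibre over the inclusion, as required.
\end{proof}
\end{proposition}

\subsection{Passing to the profinite completion}

Recall that a space is \emph{$\pi$-finite} if it has finitely many components and its homotopy groups are finite and almost all zero. The profinite completion of a space $M$ is the pro-object of $\pi$-finite spaces through which all maps from $M$ to $\pi$-finite spaces factor.

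\begin{proposition}\label{prop:completion}
Let $M=M_1\times M_2$, where $M_1$ is a connected $2n$-manifold containing $\Phi$ and $M_2$ is a connected manifold. Let $\iota_j\colon M\to F_j$ be a tower of $\pi$-finite spaces presenting the profinite completion of $M$. Then for every prime $\ell$, there is an element of
\[
\varprojlim_j\pi_c(\Map(M,F_j),\iota_j)
\]
whose $j$th component has order divisible by $\ell$ for some $j$.
\begin{proof}
Extend the maps of Proposition~\ref{prop:family} by the identity on $M_1\setminus\Phi$, and take the product with the identity of $M_2$. This gives a class $\varphi\in\pi_c(\Map(M,M),\mathrm{id})$. Consider the maps
\[
h\colon B\simeq\Phi\times\{\mathrm{pt}\}\subset M \,,\qquad g\colon M\to M_1\to\Phi/\partial\Phi\simeq W \,,
\]
where $g$ collapses the complement of the interior of $\Phi$. By construction, $g\varphi h$ has infinite order in $\pi_c\Map(B,W)$.

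Since $W$ is a simply connected finite complex, its profinite completion is a system $(Q_i)$ of simply connected $\pi$-finite spaces with $\varprojlim_i\pi_qQ_i=\pi_q(W)\otimes\hat\bZ$ for all $q$ \cite[\S3]{Sul}. For $Y=W$ the sequence \eqref{eq:eval} consists of finitely generated groups, and it stays exact on tensoring with $\hat\bZ$. For $Y=Q_i$ it consists of finite groups, so it stays exact in the limit. By \eqref{eq:based} and the five lemma,
\[
\pi_c\Map(B,W)\otimes\hat\bZ\cong\varprojlim_i\pi_c\Map(B,Q_i) \,.
\]
An element of infinite order has non-zero image in $\pi_c\Map(B,W)\otimes\bZ_\ell$. Hence for some $i$, the image of $g\varphi h$ in $\pi_c\Map(B,Q_i)$ has order divisible by $\ell$.

The map $M\to W\to Q_i$ factors up to homotopy through some $\iota_j$. So the class just found is the image of $\iota_j\varphi$ under a homomorphism $\pi_c\Map(M,F_j)\to\pi_c\Map(B,Q_i)$, and the element $(\iota_j\varphi)_j$ has the desired property.
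\end{proof}
\end{proposition}

In our application $M$ has the homotopy type of a finite complex. The spaces $\Map(M,F_j)$ are then $\pi$-finite, and Proposition~\ref{prop:completion} is the assertion \eqref{eq:A}.

\section{Computing homotopy fixed points}

By a \emph{finite sheaf} on a field $k$ we mean a truncated sheaf of spaces on the \'etale site of $\Spec k$ whose stalk is $\pi$-finite. Such a sheaf comes from a $\pi$-finite space with an action of a finite quotient of $G_k$, and the same is true of a pointed map between two such sheaves. We write $\Gamma(k,E)$ for the space of sections of $E$, that is, its continuous homotopy fixed points.

If $E$ is pointed by a section, then the groups $\pi_qE$ are finite groups with a continuous action of $G_k$. We write $\tau_{\geq q}E$ for the fibre of the truncation $E\to\tau_{\leq q-1}E$. If $q\geq2$, then $\tau_{\geq q}E$ is simply connected, and so is naturally the product of its $\ell$-primary parts $(\tau_{\geq q}E)_\ell$, almost all of which are contractible.

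\begin{lemma}\label{lem:top}
Let $k$ be a field of $\ell$-cohomological dimension at most $c$, where $c\geq2$. Let $T$ be a pointed $(c-1)$-connected finite sheaf on $k$ whose homotopy groups are $\ell$-groups. Then the natural map
\[
\pi_0\Gamma(k,T)\to\HH^c(k,\pi_cT)
\]
is bijective.
\begin{proof}
The right-hand side is $\pi_0\Gamma(k,\tau_{\leq c}T)$. For $q>c$, the obstruction to lifting a section of $\tau_{\leq q-1}T$ to $\tau_{\leq q}T$ lies in $\HH^{q+1}(k,\pi_qT)$, and the homotopy classes of lifts are permuted transitively by $\HH^q(k,\pi_qT)$. Both groups vanish, and the Postnikov tower of $T$ is finite.
\end{proof}
\end{lemma}

The next proposition is the arithmetic heart of the argument. It says that the classes of Lemma~\ref{lem:top} cannot all be identified with one another by the lower homotopy groups of a target sheaf.

\begin{proposition}\label{prop:infinite}
Let $k$ be finitely generated over $\bQ$, let $c=c(k)$, and let $\ell$ be an odd prime. Let $f\colon T\to E$ be a pointed map of finite sheaves on $k$, where $T$ is $(c-1)$-connected and its homotopy groups are $\ell$-groups. If $\pi_c(f)\neq0$, then the image of
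\[
\pi_0\Gamma(k,T)\to\pi_0\Gamma(k,E)
\]
is infinite.
\begin{proof}
Write $A=\pi_cT$. We use induction on $c$.
\smallskip

Suppose first that $c=2$, so that $k$ is a number field. The map $f$ factors through $\tau_{\geq2}E$. The non-empty fibres of $\pi_0\Gamma(k,\tau_{\geq2}E)\to\pi_0\Gamma(k,E)$ are orbits of the group $\pi_1\Gamma(k,\tau_{\leq1}E)=\HH^0(k,\pi_1E)$, which is finite. So it is enough to show that the image in $\pi_0\Gamma(k,\tau_{\geq2}E)$ is infinite. By Lemma~\ref{lem:top}, this will follow if
\begin{equation}\label{eq:H2}
\HH^2(k,A)\to\HH^2(k,\pi_2E)
\end{equation}
has infinite image.

Let $e$ be a positive integer killing $A$ and $\pi_2E$. Let $\Sigma$ be a finite set of finite places $v$ such that $G_{k_v}$ acts trivially on $A$, $\pi_2E$ and $\mu_e$. By the Chebotarev density theorem, $\Sigma$ can be taken arbitrarily large. For $v\in\Sigma$, local duality identifies the map $\HH^2(k_v,A)\to\HH^2(k_v,\pi_2E)$ with $\pi_2(f)\colon A\to\pi_2E$. Writing $A^D$ for the Cartier dual of $A$, we have the Poitou--Tate exact sequence \cite[(8.6.10)]{NSW}
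\[
\HH^2(k,A)\to\bigoplus_v\HH^2(k_v,A)\to\HH^0(k,A^D)^\vee\to0 \,.
\]
For any finite place $w\notin\Sigma$, the summand $\HH^2(k_w,A)=\HH^0(k_w,A^D)^\vee$ already surjects onto the last term. It follows that $\HH^2(k,A)$ surjects onto $\bigoplus_{v\in\Sigma}\HH^2(k_v,A)$. The image of \eqref{eq:H2} therefore has at least $\ell^{\#\Sigma}$ elements, and this case is proved.
\smallskip

Now suppose that $c\geq3$. Let $k'/k$ be a finite Galois extension such that the pointed map $f$ comes from $\Gal(k'/k)$. Choose a smooth affine $\bQ$-variety $U$ with function field $k$ over which $k'$ is \'etale, and let $R$ be the local ring of $U$ at a point of codimension $1$. Let $k_0$ be the residue field of $R$, so that $c(k_0)=c-1$, and let $K$ be the fraction field of the henselisation of $R$. We have an exact sequence
\[
1\to\hat\bZ(1)\to G_K\xrightarrow{\rho}G_{k_0}\to1 \,.
\]
In particular, $K$ has $\ell$-cohomological dimension at most $c$.

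We claim that $\HH^c(k,A)\to\HH^c(K,A)$ is surjective. The module $A$ is unramified at $R$, so there are exact Gysin sequences
\begin{gather*}
\HH^c(k,A)\to\HH^{c-1}(k_0,A(-1))\to\HH^{c+1}(\Spec R,A) \,,\\
\HH^c(k_0,A)\to\HH^c(K,A)\to\HH^{c-1}(k_0,A(-1)) \,,
\end{gather*}
with compatible residue maps. The scheme $\Spec R$ is a filtered limit of affine $\bQ$-varieties of dimension $c-2$. These have $\ell$-cohomological dimension at most $c$ by Artin vanishing, so the residue map for $k$ is surjective. The residue map for $K$ is injective because $\HH^c(k_0,A)=0$. This proves the claim. By Lemma~\ref{lem:top}, the map $\pi_0\Gamma(k,T)\to\pi_0\Gamma(K,T)$ is thus surjective, and it suffices to show that
\begin{equation}\label{eq:overK}
\pi_0\Gamma(K,T)\to\pi_0\Gamma(K,E)
\end{equation}
has infinite image.

Let $f^\sharp\colon T^\sharp\to E^\sharp$ be obtained by restricting $f$ to $K$ and pushing forward along $\rho$. Then \eqref{eq:overK} is the map $\pi_0\Gamma(k_0,T^\sharp)\to\pi_0\Gamma(k_0,E^\sharp)$. The inertia group $\hat\bZ(1)$ maps trivially to $\Gal(k'/k)$, so the stalk of $E^\sharp$ is the space of maps from $B\hat\bZ(1)$ to the stalk of $E$. As $B\hat\bZ$ is the profinite completion of the circle, this is the free loop space of the stalk of $E$, pointed by the constant loop. Hence $E^\sharp$ is a finite sheaf, and there are natural isomorphisms of groups
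\[
\pi_qE^\sharp\cong\pi_qE\oplus\pi_{q+1}E \qquad (q\geq2) \,.
\]
The same description applies to $T$. It shows that $T^\sharp$ is $(c-2)$-connected, that its homotopy groups are $\ell$-groups, and that $\pi_{c-1}(f^\sharp)$ has $\pi_c(f)\neq0$ as a direct summand. The inductive hypothesis for $k_0$ and $f^\sharp$ finishes the proof.
\end{proof}
\end{proposition}

\subsection{Towers}

The sets $\pi_0\Gamma(k,E)$ are infinite, so one cannot pass to inverse limits by compactness. We use instead the right exactness of $\HH^c$.

\begin{proposition}\label{prop:tower}
Let $k$ be finitely generated over $\bQ$, let $c=c(k)$, and let $(E_j)_{j\geq1}$ be a tower of pointed finite sheaves on $k$. Suppose that the profinite group $A=\varprojlim_j\pi_cE_j$ has non-zero $\ell$-primary part $A_\ell$ for infinitely many primes $\ell$. Then the image of
\[
\pi_0\holim_j\Gamma(k,\tau_{\geq c}E_j)\to\varprojlim_j\pi_0\Gamma(k,E_j)
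\]
has cardinality at least $2^{\aleph_0}$.
\begin{proof}
For $\ell$ odd, let $A_{j,\ell}$ be the image of $A_\ell$ in $\pi_cE_j$. The transition maps between these modules are surjective. Since $\HH^{c+1}(k,-)$ vanishes on $\ell$-primary modules, so are those between the groups $\HH^c(k,A_{j,\ell})$. Hence
\[
H_\ell:=\varprojlim_j\HH^c(k,A_{j,\ell})
\]
surjects onto each $\HH^c(k,A_{j,\ell})$.

Let $\xi=(\xi_\ell)\in\prod_{\ell\text{ odd}}H_\ell$. By Lemma~\ref{lem:top}, each $\xi_\ell$ determines a homotopy class of sections of $(\tau_{\geq c}E_j)_\ell$. Together with the base point at $\ell=2$, these give a class
\[
s_j(\xi)\in\pi_0\Gamma(k,\tau_{\geq c}E_j) \,,
\]
whose image in $\pi_0\Gamma(k,E_j)$ we call $e_j(\xi)$. The $s_j(\xi)$ are compatible as $j$ varies. For a tower of spaces, $\pi_0$ of the homotopy limit surjects onto the limit of the $\pi_0$. So it suffices to show that $(e_j(\xi))_j$ takes at least $2^{\aleph_0}$ values. Note that $e_j(\xi)$ depends only on the $\xi_\ell$ with $\ell\in P_j$, where $P_j$ is the finite set of primes dividing the order of a higher homotopy group of one of $E_1,\dots,E_j$ at its base point.

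We claim the following. \emph{Given $\xi$ with finite support and $j\geq1$, there are an odd prime $\ell\notin P_j$ outside the support of $\xi$, an index $j'>j$, and $\eta\in H_\ell$, such that $e_{j'}(\xi+\eta)\neq e_{j'}(\xi)$.}

To see this, take any such prime with $A_\ell\neq0$, and take $j'>j$ with $A_{j',\ell}\neq0$. Let $T$ be the fibre of the map
\[
(\tau_{\geq c}E_{j'})_\ell\to K\bigl((\pi_cE_{j'})_\ell/A_{j',\ell},\,c\bigr) \,.
\]
Then $T$ is $(c-1)$-connected with $\pi_cT=A_{j',\ell}$, and its homotopy groups are $\ell$-groups. Choose a section $\sigma$ of the prime-to-$\ell$ factor of $\tau_{\geq c}E_{j'}$ representing $s_{j'}(\xi)$, and consider
\[
f\colon T\xrightarrow{t\mapsto(\sigma,t)}\tau_{\geq c}E_{j'}\to E_{j'} \,.
\]
If we point $E_{j'}$ by the image of the base point of $T$, then $f$ is a pointed map which is injective on $\pi_c$. The image of $\pi_0\Gamma(k,T)$ under $f$ is the set of all $e_{j'}(\xi+\eta)$ with $\eta\in H_\ell$, and this is infinite by Proposition~\ref{prop:infinite}. The claim follows.

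Starting from $(\xi,j)=(0,1)$, we use the claim to build an infinite binary tree in which the two successors of $(\xi,j)$ are $(\xi,j')$ and $(\xi+\eta,j')$. Along a branch, each prime is used at most once, so the branch defines an element of $\prod_\ell H_\ell$. The primes used after a vertex with index $j'$ lie outside $P_{j'}$, so they do not alter $e_{j'}$. Two branches which separate at index $j'$ therefore give different values of $e_{j'}$.
\end{proof}
\end{proposition}

\section{Proof of the main theorem}

It remains to express the endomorphisms of an \'etale homotopy type in the form required by Proposition~\ref{prop:tower}, and to find Milnor fibres in ample divisors. We refer to \cite[Appendix~E]{Lur} for the homotopy theory of profinite spaces.

Let $p\colon Y\to\Spec k$ be a smooth geometrically connected variety. Fix an embedding $\bar k\hookrightarrow\bC$ and put $M=Y(\bC)$, which has the homotopy type of a finite complex. The homotopy groups of $Y_\et$ are profinite \cite[Theorem~11.1]{AM}, and there are only countably many isomorphism classes of truncated hypercovers of $Y$ of finite type, since $k$ is countable. Hence $Y_\et$ is isomorphic in $\Ho$ to a tower $(Y_j)$ of connected $\pi$-finite spaces. The morphisms from $Y_\et$ to itself in $\Ho$ are then the components of the space
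\[
\Map(Y_\et,Y_\et)=\holim_j\Map(Y_\et,Y_j) \,.
\]

After reindexing, the map $Y_\et\to k_\et=BG_k$ is given by compatible maps $Y_j\to BG_j$, where the $G_j$ are finite quotients of $G_k$ with limit $G_k$. The fibre $F_j$ of $Y_j\to BG_j$ is a $\pi$-finite space with an action of $G_j$, which we regard as a finite sheaf on $k$. We put
\[
E_j:=p_*p^*F_j \,.
\]
Thus $\Gamma(k,E_j)=\Gamma(Y,p^*F_j)$ is the space of lifts of $Y_\et\to BG_j$ to $Y_j$. The projections $Y_\et\to Y_j$ make $(E_j)$ into a tower of pointed sheaves.

\begin{lemma}\label{lem:dictionary}\leavevmode
\begin{enumerate}
\item The tower $(F_j)$ is the profinite completion of $M$, and $E_j$ is a finite sheaf with stalk $\Map(M,F_j)$, pointed by the canonical map.
\item The natural map $\pi_0\holim_j\Gamma(k,E_j)\to\pi_0\Map(Y_\et,Y_\et)$ is injective.
\item Every element of $\pi_0\holim_j\Gamma(k,\tau_{\geq c}E_j)$ defines an invisible element of $\Aut(Y_\et)$.
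\end{enumerate}
\begin{proof}
(1) The tower $(F_j)$ is the fibre of $Y_\et\to BG_k$. This fibre is $(Y_{\bar k})_\et$ by \cite{HHW}, and the latter is the profinite completion of $M$ by the comparison theorems of \cite[\S12]{AM}. The stalk of $E_j$ is the colimit of $\Gamma(Y_{k'},p^*F_j)$ over the finite extensions $k'/k$, which is $\Gamma(Y_{\bar k},p^*F_j)$ because $F_j$ is truncated. The sheaf $p^*F_j$ is constant on $Y_{\bar k}$, so this space is $\Map(M,F_j)$, and it is $\pi$-finite.

(2) The space $\holim_j\Gamma(k,E_j)$ is the fibre of
\[
\Map(Y_\et,Y_\et)\to\Map(Y_\et,BG_k)
\]
over the structure map. Since $\pi_1^\et(Y)\to G_k$ is surjective, the fundamental group of the target at that point is the centre of $G_k$. This is trivial \cite[Lemma~15.8]{Moc}, which gives the injectivity.

(3) Let $\gamma$ be such an element, viewed as a self-map of $Y_\et$ over $BG_k$. Its restriction to the fibre $(Y_{\bar k})_\et$ comes from the homotopy limit of the stalks of the $\tau_{\geq c}E_j$. These stalks are simply connected, so their homotopy limit is connected, and the restriction of $\gamma$ is homotopic to the identity. By the long exact sequence of the fibration, $\gamma$ induces isomorphisms on all homotopy groups, so it lies in $\Aut(Y_\et)$.

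Finally, let $Q$ be a finite quotient of $\pi_1^\et(Y)$. The map $Y_\et\to BQ$ factors through some $Y_j$. This gives a map from $F_j$ to the constant sheaf $BQ$, and hence a map $E_j\to p_*p^*BQ$. The target is $1$-truncated, so the composite with $\tau_{\geq c}E_j\to E_j$ factors through the base point. Therefore the projection $\pi_1^\et(Y)\to Q$ and its composite with $\pi_1(\gamma)$ are conjugate. As $Q$ is arbitrary, $\pi_1(\gamma)$ is inner by compactness.
\end{proof}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Take $Y=X\times Z$, and extend the given embedding of $k$ to $\bar k$. By Lemma~\ref{lem:dictionary}(1) and Proposition~\ref{prop:completion}, applied with $M_1=X(\bC)$ and $M_2=Z(\bC)$, the group $\varprojlim_j\pi_cE_j$ has a non-zero $\ell$-primary part for every $\ell$. Proposition~\ref{prop:tower} then provides $2^{\aleph_0}$ elements of $\pi_0\holim_j\Gamma(k,\tau_{\geq c}E_j)$ with distinct images in $\pi_0\holim_j\Gamma(k,E_j)$. By parts (2) and (3) of Lemma~\ref{lem:dictionary}, these define distinct invisible automorphisms of $Y_\et$.
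\end{proof}

\begin{lemma}\label{lem:divisor}
Let $V$ be a smooth connected projective complex variety of dimension $n+1\geq3$ with a very ample line bundle $\cL$, and let $d\geq5$. Then every smooth divisor in $|\cL^d|$ is connected and contains a submanifold diffeomorphic to $\Phi_n$.
\begin{proof}
Connectedness follows from the Lefschetz hyperplane theorem. The smooth divisors form a connected open subset of $|\cL^d|$, so by Ehresmann's theorem they are all diffeomorphic, and it suffices to treat one of them.

Choose a section $s_1$ of $\cL^d$ with smooth zero locus, a point $P$ with $s_1(P)\neq0$, and holomorphic coordinates $z_0,\dots,z_n$ centred at $P$. Let $\mathfrak m$ be the maximal ideal at $P$. As $\cL^d$ generates $5$-jets, there is a section $s_0$ with
\[
s_0/s_1\equiv z_0^3+z_1^5+z_2^2+\dots+z_n^2 \pmod{\mathfrak m^6} \,.
\]
The Jacobian ideal $J=(z_0^2,z_1^4,z_2,\dots,z_n)$ of the right-hand side satisfies $\mathfrak m^6\subset\mathfrak m^2J$. By the finite determinacy theorem, we may change coordinates so that the congruence becomes an equality. For small $\varepsilon\neq0$, the divisor $s_0=\varepsilon s_1$ then meets a small closed ball around $P$ in a copy of $\Phi_n$. The pencil spanned by $s_0$ and $s_1$ has a smooth member, hence only finitely many singular members, so $\varepsilon$ can be chosen to make this divisor smooth.
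\end{proof}
\end{lemma}

Theorem~\ref{thm:main} is now the case $n=2$ of Theorem~\ref{thm:local}, by Lemma~\ref{lem:divisor}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $C/k$ be a smooth projective geometrically connected curve of genus $\geq2$, and let $\cL$ be a very ample line bundle on $V=C^3$. Since $k$ is infinite, Bertini's theorem gives a smooth surface $X\in|\cL^5|$ defined over $k$. The variety $Y=X\times C^{N-2}$ is a smooth closed subvariety of $C^{N+1}$ of dimension $N$. By Theorem~\ref{thm:main}, the group $\Aut(Y_\et)$ is uncountable. The retraction $r$ is a homomorphism from this group to the countable group $\Aut_k(Y)$, so its kernel is uncountable.
\end{proof}

\end{document}
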